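\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\tP{\widetilde{\mathbb{P}}}
\def\tE{\widetilde{\mathbb{E}}}
\def\OO{\mathcal{O}}
\def\eps{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Sharp separation for stochastic Allen-Cahn equations]
{Sharp random separation\\ for stochastic Allen-Cahn-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of stochastic $p$-Laplace Allen-Cahn equations with
singular potential stay at positive distance from the barriers $\pm1$, for every
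$p>1$ and in every dimension, as soon as the noise coefficient is
$O(\sqrt{1-u^2})$. No smoothness of the noise or of the initial datum is needed,
and separation is instantaneous. For the logarithmic potential, the square root
cannot be replaced by any smaller power. For a class of noises with power-type
degeneracy we find the exact logarithmic asymptotics, constant included, of the
probability of coming within distance $\delta$ of a barrier, uniformly in the
noise intensity. We also give an explicit rate for the convergence of the
separation layer in the small-noise limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with how close the solutions of
\begin{equation}\label{eq}
\begin{aligned}
 \d u-\Delta_pu\,\d t+F'(u)\,\d t&=\sqrt\eps\sum_{k\ge0}h_k(x,u)\,\d W_k
 &&\text{in }(0,T)\times\OO\,,\\
 u&=0&&\text{on }(0,T)\times\partial\OO\,,\\
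 u(0)&=u_0&&\text{in }\OO\subset\R^d\,,
\end{aligned}
\end{equation}
can get to the points $\pm1$, at which $F'$ blows up. We begin by recalling what
is known, first without and then with noise.

\textit{Deterministic setting.}
In phase-field models $u$ is a relative concentration and $\pm1$ are the pure
phases. The reference potential is
\[
 F_{\log}(r)=\frac\theta2\big((1+r)\ln(1+r)+(1-r)\ln(1-r)\big)
 -\frac{\theta_0}2r^2\,,\qquad 0<\theta<\theta_0\,.
\]
A solution is strictly separated if $\|u\|_{L^\infty}<1$, in which case it never
sees the singularity of $F'$. For the deterministic Allen-Cahn equation this
follows from the maximum principle. For Cahn-Hilliard equations it has been
obtained by De Giorgi iteration, see \cite{GGG,Poi}.

\textit{Stochastic setting.}
Problem \eqref{eq} is well posed for $p\geq 2$ and suitable Lipschitz
coefficients $h_k=h_k(u)$ vanishing at $\pm1$, see \cite{Ber,BOS}. The
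separation layer $\Lambda:=1-\|u\|_{L^\infty((0,T)\times\OO)}$ is then a random
variable. Its study was started by Bertacco, Orrieri and Scarpa \cite{BOS}. They
proved that $\Lambda>0$ almost surely if $p>d$, the datum $u_0\in W^{1,p}_0$ is
separated, and the $h_k$ vanish at $\pm1$ to order $\varsigma+2$, where
$\varsigma>pd/(p-d)$ is an integer. They also obtained
\begin{equation}\label{old}
 \P\{\Lambda\le\delta\}\le\exp(-L\delta^{-\rho})
\end{equation}
for small $\delta$ and certain exponents $\rho<\varsigma$, and they studied the
limit $\eps\downarrow0$.

Orrieri and Scarpa \cite{OS} proved almost sure separation for $p=2$ and $d=2,3$.
They assume separated data in $H^2$ and coefficients vanishing to order at least
$7$ if $d=2$, and $15$ if $d=3$. Probability estimates and the small-noise limit
are listed there as open problems. Recently Scarpa and Zanella \cite{SZ}
considered space-dependent noise, and deduced from irreducibility that, for
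$d=1$, the separation is not uniform in $\omega$. The proofs of separation in
\cite{BOS,OS} go through H\"older continuity in space, which is the source of
their restrictions.

\textit{Our contribution.}
We remove these restrictions and identify the true size of the probability in
\eqref{old}.

First, separation holds for all $p>1$, all $d\ge1$ and all singular potentials
whenever $\sum_kh_k(x,r)^2\le C(1-r^2)$. In particular, the well-posedness
hypotheses of \cite{BOS} are already sufficient. For positive times nothing is
required of $u_0$ beyond $|u_0|\le1$.

Secondly, this order of degeneracy is optimal. For $F_{\log}$, separated data and
the noise $(1-u^2)^\mu\,\d W_0$, an almost surely separated solution exists if
and only if $\mu\ge1/2$.

Thirdly, we prove a general upper bound for $\P\{\Lambda\le\delta\}$. Under the
hypotheses of \cite{BOS} it raises the exponent in \eqref{old} from
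$\rho<\varsigma$ to $2\varsigma+3$. We also prove a matching lower bound for
power-type noises. For example, if $F=F_{\log}$ and
$h_k(x,r)=(1-r^2)^\mu g_k(x)$, with $\mu>1/2$ and
$0\neq g\in C^0(\overline\OO;\ell^2)$, then
\begin{equation}\label{model}
 \eps\ln\P\{\Lambda\le\delta\}\sim
 -\frac{\theta}{4^\mu(2\mu-1)\max_{\overline\OO}|g|^2}\,
 \frac{\ln(1/\delta)}{\delta^{2\mu-1}}\qquad\text{as }\delta\downarrow0\,,
\end{equation}
uniformly in $\eps\in(0,1]$. The right-hand side does not involve $p$, $d$, $T$
or the separated datum $u_0$. Finally, we give an explicit small-noise rate.
These last results answer the questions on the Allen-Cahn separation layer raised
in \cite{OS}.

The upper bounds combine two known tools. The scale function of a
one-dimensional diffusion \cite[Ch.~VII]{RY}, used as a Lyapunov function, shows
that high level sets of $u$ have very small expected measure. A stochastic De
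Giorgi iteration then converts small measure into an $L^\infty$ bound. Such
iterations are due to Hsu, Wang and Wang \cite{HWW}; see also \cite{Qiu}, and
\cite{DG} for supremum estimates for degenerate quasilinear equations. Our point
is that the conversion loses only a polynomial factor, so that the
one-dimensional exponential rate survives. As in \cite{BOS}, martingale terms are
handled by Bernstein's inequality. The lower bounds use a change of measure, as
is customary in large deviations. There the main work is to construct barriers
showing that neither the diffusion nor the boundary condition affects the
leading cost.

\textit{Structure of the paper.}
The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:level}
contains the basic estimate. Separation is proved in Section~\ref{sec:sep} and
the probability bounds in Section~\ref{sec:prob}. Section~\ref{sec:crit} treats
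the threshold $\mu=1/2$, and Section~\ref{sec:small} the small-noise limit.
Examples and remaining questions are in Section~\ref{sec:ex}.

\section{Main results}\label{sec:main}

{\bf Setting}. Let $T>0$, and let $W=(W_k)_{k\ge0}$ be independent Brownian
motions on a filtered probability space satisfying the usual conditions. Let
$\OO\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain, and let
$\eps\in(0,1]$.

{\bf Notation}. We put $H:=L^2(\OO)$, $Q_t:=(0,t)\times\OO$, $Q:=Q_T$,
$\gamma_p(z):=|z|^{p-2}z$ and $\Delta_pu:=\div\gamma_p(\nabla u)$. The norm and
scalar product of $\ell^2$ are written as in $\R^d$, and
$h\cdot\d W:=\sum_kh_k\,\d W_k$. The Lebesgue measure of a set $S$ is $|S|$.

{\bf Assumption A}. We have $p\in(1,\infty)$, and $u_0\in H$ satisfies
$|u_0|\le1$.

{\bf Assumption B}. We have $F\in C^2(-1,1)$, $F'(r)\to\pm\infty$ as $r\to\pm1$,
and $F''\ge-C_F$ for some $C_F\ge0$.

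{\bf Assumption C}. The map $h=(h_k)_k:\OO\times(-1,1)\to\ell^2$ is Borel, and
\[
 |h(x,r)|^2\le a(r)\le A\qquad\forall\,(x,r)\in\OO\times(-1,1)
\]
for a constant $A$ and a continuous function $a:(-1,1)\to(0,\infty)$.

A \emph{solution} of \eqref{eq} is an adapted process $u$ with $u(0)=u_0$ such
that, almost surely,
\[
 u\in C^0([0,T];H)\cap L^p(0,T;W^{1,p}_0(\OO))\,,\qquad
 |u|<1\text{ a.e.~in }Q\,,\qquad F'(u)\in L^1(Q)\,,
\]
and the time-integrated equation holds against test functions in
$C^\infty_c(\OO)$. This includes the solutions constructed in \cite{BOS}. Our
estimates hold for every solution and do not use uniqueness.

For $\tau\in[0,T)$ we define
\[
 \Lambda^\pm_\tau:=1-\esssup_{(\tau,T)\times\OO}(\pm u)
 =1-\sup_{t\in[\tau,T]}\esssup_\OO(\pm u(t))\,,\qquad
 \Lambda_\tau:=\min\{\Lambda_\tau^+,\Lambda_\tau^-\}\,,
\]
and we omit $\tau$ when it is $0$. The two expressions agree because
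$u\in C^0([0,T];H)$. For continuous $u$, as in the separation theorems of
\cite{BOS,OS}, these are pointwise suprema. We call $\tau$ \emph{admissible} if
either $\tau\in(0,T)$, or $\tau=0$ and $\|u_0\|_{L^\infty(\OO)}<1$.

{\bf Assumption D}. It holds that
$\displaystyle\lim_{|r|\to1}(1-|r|)\,|F'(r)|/a(r)=+\infty$.

By {\bf B}, this is automatic if $a(r)=C(1-r^2)$. It therefore covers every $h$
that is Lipschitz in $r$, uniformly in $x$, and vanishes at $\pm1$.

\begin{thm}[Separation property]\label{thm:sep}
Assume {\bf A--B--C--D} and let $\tau$ be admissible. Then every solution
satisfies
\[
 \P\{\Lambda_\tau>0\}=1\qquad\text{and}\qquad
 \E\,\Lambda_\tau^{-N}<\infty\quad\forall\,N\ge1\,.
\]
If $\|u_0\|_{L^\infty(\OO)}<1$ and $h(x,\cdot)$ is locally Lipschitz on $(-1,1)$,
uniformly in $x$, then there exists exactly one solution.
\end{thm}

For a separated datum, fix $r_0\in[0,1)$ such that
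\begin{equation}\label{r0}
 \|u_0\|_{L^\infty(\OO)}\le r_0\,,\qquad F'(-r)\le0\le F'(r)\quad
 \forall\,r\in[r_0,1)\,,
\end{equation}
and set
\[
 I^\pm(\delta):=\int_{r_0}^{1-\delta}\frac{2|F'(\pm r)|}{a(\pm r)}\,\d r\,,
 \qquad I:=\min\{I^+,I^-\}\,.
\]

\begin{thm}[Probability of separation]\label{thm:up}
Assume {\bf A--B--C} and \eqref{r0}, and let $r_1\in(r_0,1)$. There is $C>0$,
independent of $\eps$, such that for every solution and all $\delta,\eta>0$ with
$\delta+\eta\le1-r_1$,
\[
 \P\{\Lambda^\pm\le\delta\}\le\frac{C}{\eta^{d+3}}
 \big(1+I^\pm(\delta+\eta)\big)^{1+d/p}
 \exp\Big(-\frac{I^\pm(\delta+\eta)}\eps\Big)\,.
\]
\end{thm}

A lower bound requires the noise to be effective. We formulate this at the
barrier $+1$. Here and in the proofs, the barrier $-1$ is handled by passing to
$-u$, which solves \eqref{eq} with $F(-r)$ and $-h(x,-r)$.

{\bf Assumption E}. We have $h(x,r)=(1-r^2)^\mu g(x,r)$, with $\mu\ge0$ and
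$g\in C^0(\overline\OO\times[-1,1];\ell^2)$. The maximum
$g_*:=\max_{\overline\OO}|g(\cdot,1)|$ is attained at a point $\bar x$ such that
\begin{equation}\label{corr}
 g(\bar x,r)\cdot g(\bar x,1)>0\qquad\forall\,r\in[-1,1]\,.
\end{equation}
Moreover, for some $\beta\ge0$ with $\nu:=2\mu+\beta>1$, we have
$F'(1-s\delta)/F'(1-\delta)\to s^{-\beta}$ as $\delta\downarrow0$, for all $s>0$.

If $g$ does not depend on $r$, then \eqref{corr} only says that $g\not\equiv0$.
For $F_{\log}$ one has $\beta=0$.

\begin{thm}[Exact asymptotics]\label{thm:exact}
Assume {\bf A--B--E} and let $\tau$ be admissible. Set
\[
 R(\delta):=\frac{2}{4^\mu g_*^2(\nu-1)}\,\delta^{1-2\mu}F'(1-\delta)\,.
\]
Then, uniformly in $\eps\in(0,1]$ and in the solution,
\[
 \lim_{\delta\downarrow0}
 \frac{\eps\ln\P\{\Lambda^+_\tau\le\delta\}}{R(\delta)}=-1\,.
\]
\end{thm}

The next result completes the picture for the logarithmic potential.

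\begin{thm}[Critical degeneracy]\label{thm:crit}
Assume {\bf A} with $\|u_0\|_{L^\infty(\OO)}<1$, and fix $\eps\in(0,1]$. Let
$F=F_{\log}$, $h_0(x,r)=(1-r^2)^\mu$ with $\mu\ge0$, and $h_k=0$ for $k\ge1$.
Then a solution with $\P\{\Lambda>0\}=1$ exists if and only if $\mu\ge1/2$.
For $\mu=1/2$,
\[
 \eps\ln\P\{\Lambda\le\delta\}\sim-\frac\theta4(\ln\delta)^2
 \qquad\text{as }\delta\downarrow0\,.
\]
\end{thm}

Lastly, we let the noise vanish with $\delta$ fixed.

\begin{thm}[Convergence of the separation layer]\label{thm:small}
Assume {\bf A--B--C}, and let \eqref{r0} hold with
$r_0=\|u_0\|_{L^\infty(\OO)}=:1-\delta_0$. Let $\Lambda^{(\eps)}\le\delta_0$ be
the layer of a solution with intensity $\eps$. Then, for all
$\delta\in(0,\delta_0)$,
\[
 \limsup_{\eps\downarrow0}\eps\ln\P\{\Lambda^{(\eps)}\le\delta\}
 \le-\max\Big\{I(\delta),\frac{(\delta_0-\delta)^2}{2AT}\Big\}\,.
\]
In particular, $\Lambda^{(\eps)}\to\delta_0$ in probability.
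\end{thm}

\section{Level-set estimates}\label{sec:level}

\subsection{It\^o's formula}
We use the following version of a standard formula.

\begin{lem}\label{lem:ito}
Let $v$ be adapted, with paths in $C^0([0,T];H)\cap L^p(0,T;W^{1,p}(\OO))$, and
suppose that
\[
 \d v=(\div\Gamma-f)\,\d t+\hat h\cdot\d W
\]
in the sense of distributions on $\OO$. Here $\Gamma,f,\hat h$ are progressively
measurable, $|\hat h|$ is bounded, and $\Gamma\in L^{p/(p-1)}(Q)^d$,
$f\in L^1(Q)$ almost surely. Assume that at least one of $v$ and $f$ is bounded,
and that $(v-k)_+\in W^{1,p}_0(\OO)$ for a.e.~$(\omega,t)$, for some $k\in\R$.
Let $G\in C^1(\R)$ vanish on $(-\infty,k]$, with $G'$ Lipschitz and piecewise
$C^1$, and let $G''$ be the left derivative of $G'$. Then, almost surely, for
all $t$,
\begin{align*}
 \int_\OO G(v(t))+\int_{Q_t}G''(v)\,\Gamma\cdot\nabla v
 &=\int_\OO G(v(0))+\int_{Q_t}\Big(\frac12G''(v)|\hat h|^2-G'(v)f\Big)\\
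 &\quad+\int_0^t\Big(\int_\OO G'(v)\hat h\Big)\cdot\d W\,.
\end{align*}
\end{lem}

\begin{proof}
Let first $G\in C^2$ and $\zeta\in C_c^\infty(\OO)$. Mollify the equation in
space, apply the real It\^o formula at each point, and integrate against $\zeta$.
On the support of $\zeta$ the mollifications of $v$, $\nabla v$, $\Gamma$, $f$,
$\hat h$ converge in the respective Lebesgue spaces, and $G''$ is bounded and
continuous. In the limit we get the formula with weight $\zeta$ and with the
additional term $\int_{Q_t}G'(v)\Gamma\cdot\nabla\zeta$ on the left.

Now take $0\le\zeta_j\le1$, equal to $1$ at distance at least $1/j$ from
$\partial\OO$, with $|\nabla\zeta_j|\le Cj$. We have $|G'(v)|\le C(v-k)_+$, and
$(v-k)_+/\operatorname{dist}(\cdot,\partial\OO)\in L^p(Q)$ by Hardy's inequality.
Hence the additional term tends to $0$ by dominated convergence.

For general $G$, replace $G''(s)$ by $j\int_{s-1/j}^sG''$. These functions are
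continuous, vanish on $(-\infty,k]$, and converge boundedly to $G''$ at every
point, so we can pass to the limit once more.
\end{proof}

\subsection{The main estimate}
All our upper bounds follow from the next result.

\begin{prop}\label{prop:key}
Let $0\le r_0<r_1\le r<1$. Let $v$ be as in Lemma~\ref{lem:ito}, with $k=r_0$ and
\[
 \d v=(\Delta_pv-f)\,\d t+\sqrt\eps\,\hat h\cdot\d W\,,\qquad
 |\hat h|^2\le A\,,\qquad v(0)\le r_0\,.
\]
Let $\lambda:[r_0,r]\to[0,\infty)$ be continuous, and assume that
\begin{equation}\label{struct}
 f\ge0\quad\text{on }\{v>r_0\}\,,\qquad
 f\ge\tfrac12\lambda(v)|\hat h|^2\quad\text{on }\{r_0<v\le r\}\,.
\end{equation}
Set $J:=\int_{r_0}^r\lambda$. Then, for all $\eta\in(0,1]$,
\begin{equation}\label{key}
 \P\Big\{\esssup_Qv\ge r+\eta\Big\}\le C\eta^{-d-3}(1+J)^{1+d/p}e^{-J/\eps}\,,
\end{equation}
where $C$ depends only on $d$, $p$, $|\OO|$, $T$, $A$, $r_1-r_0$ and
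$\lambda_1:=\max_{[r_0,r_1]}\lambda$.
\end{prop}

\begin{proof}
{\sc Step 1: measure of a level set.}
Let $G=0$ on $(-\infty,r_0]$, and
\[
 G'(s):=\int_{r_0}^s\exp\Big(\frac1\eps\int_z^s\lambda\Big)\d z
 \quad\text{for }s\in[r_0,r]\,,\qquad G'(s):=G'(r)\quad\text{for }s>r\,.
\]
Then $G''=(1+\lambda G'/\eps)\mathbf 1_{(r_0,r]}\ge0$, and \eqref{struct} gives
\[
 \frac\eps2G''(v)|\hat h|^2-G'(v)f\le\frac{\eps A}2\,.
\]
Since $G'$ is bounded, the stochastic integral in Lemma~\ref{lem:ito} is a
martingale. Thus $\E\int_\OO G(v(t))\le\eps A|Q|/2$ for all $t$.

Restricting the integral defining $G'(r)$ to $z\le r_0+\eps(r_1-r_0)$, we find
$G'(r)\ge\eps(r_1-r_0)e^{-\lambda_1}e^{J/\eps}$. Moreover
$G\ge\eta G'(r)/3$ on $[r+\eta/3,\infty)$. Therefore
\begin{equation}\label{meas}
 \E\,\big|\{(t,x)\in Q:\ v>r+\eta/3\}\big|\le C\eta^{-1}e^{-J/\eps}\,.
\end{equation}

{\sc Step 2: truncated energies.}
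For $n\ge0$ put
\begin{gather*}
 k_n:=r+\frac\eta3(2-2^{-n})\,,\qquad v_n:=(v-k_n)_+\,,\qquad
 m_n:=|\{(t,x)\in Q:\ v>k_n\}|\,,\\
 E_n(t):=\|v_n(t)\|_H^2+2\int_{Q_t}|\nabla v_n|^p\,,\qquad
 M_n(t):=\sqrt\eps\int_0^t\Big(\int_\OO v_n\hat h\Big)\cdot\d W\,.
\end{gather*}
Lemma~\ref{lem:ito}, the sign of $f$ and the Cauchy-Schwarz inequality give
\[
 E_n(t)\le\eps Am_n+2M_n(t)\,,\qquad
 [M_n](t)\le\eps Am_n\sup_{s\le t}E_n(s)\,.
\]
Let $\alpha_n>0$ be deterministic numbers, to be chosen below, and set
\[
 \ell_n:=J/\eps+n+1\,,\qquad e_n:=32\,\eps A\ell_n\alpha_n\,,\qquad
 \mathcal N_n:=\Big\{m_n\le\alpha_n,\ \sup_{[0,T]}E_n\ge e_n\Big\}\,.
\]
The process $E_n$ is continuous and starts from $0$. On $\mathcal N_n$, at the
first time when $E_n=e_n$, we have $M_n\ge e_n/4$ and
$[M_n]\le\eps A\alpha_ne_n$. Bernstein's inequality states that
$\P\{\exists\,t:M(t)\ge x,\ [M](t)\le y\}\le e^{-x^2/(2y)}$ for every continuous
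local martingale $M$ starting from $0$. It follows that
\begin{equation}\label{bad}
 \sum_{n\ge0}\P(\mathcal N_n)\le\sum_{n\ge0}e^{-\ell_n}\le e^{-J/\eps}\,.
\end{equation}

{\sc Step 3: iteration.}
Let $q:=p(d+2)/d$. The Gagliardo-Nirenberg inequality, integrated in time
\cite[Ch.~I, Prop.~3.1]{DiB}, reads
\[
 \int_Qv_n^q\le C_{d,p}\Big(\sup_{t}\|v_n(t)\|_H^2\Big)^{p/d}
 \int_Q|\nabla v_n|^p\,.
\]
We have $v_n\ge2^{-n-1}\eta/3$ on $\{v>k_{n+1}\}$, and $\eps\ell_n\le2^n(1+J)$.
Hence, on the event $\{m_n\le\alpha_n\}\setminus\mathcal N_n$,
\[
 m_{n+1}\le C_1\eta^{-q}(1+J)^{1+p/d}\,2^{n(q+1+p/d)}\alpha_n^{1+p/d}\,,
 \qquad C_1=C_1(d,p,A)\,.
\]
Define $L>1$ and $c>0$ by $L^{p/d}=2^{q+1+p/d}$ and $C_1c^{p/d}=1/L$, and choose
\[
 \alpha_n:=c\,\eta^{d+2}(1+J)^{-1-d/p}L^{-n}\,.
\]
The previous inequality becomes $m_{n+1}\le\alpha_{n+1}$. So on
$\{m_0\le\alpha_0\}\setminus\bigcup_n\mathcal N_n$ we have $m_n\to0$, and thus
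$v\le r+2\eta/3$ a.e.~in $Q$. The probability in \eqref{key} is therefore at
most $\alpha_0^{-1}\E m_0+\sum_n\P(\mathcal N_n)$, and we conclude by
\eqref{meas} and \eqref{bad}.
\end{proof}

\section{Separation property}\label{sec:sep}

Here we prove Theorem~\ref{thm:sep}. A time-dependent shift allows us to treat
data that are not separated.

\begin{lem}\label{lem:shift}
Assume {\bf A--B--C} and let $\tau$ be admissible. Let $\lambda$ be continuous,
nonnegative and nondecreasing on an interval $(r_*,1)$, with
\[
 \limsup_{r\uparrow1}\frac{\lambda(r)\sup_x|h(x,r)|^2}{2F'(r)}<1\,.
\]
Then there are $r_0<r_1<1$ and $C>0$, independent of $\eps$ and of the solution,
such that for all $\delta,\eta>0$ with $\delta+\eta\le1-r_1$,
\[
 \P\{\Lambda_\tau^+\le\delta\}\le C\eta^{-d-3}(1+J)^{1+d/p}e^{-J/\eps}\,,\qquad
 J:=\int_{r_0}^{1-\delta-\eta}\lambda\,.
\]
\end{lem}

\begin{proof}
Let $s(t):=(1-t/\tau)_+$ if $\tau>0$, and $s:=0$ if $\tau=0$. The process
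$v:=u-s$ solves the equation of Proposition~\ref{prop:key} with $f=F'(u)+s'$ and
$\hat h=h(\cdot,u)$. Since $F'(r)\to\infty$, we can choose $r_0$ so close to $1$
that $v(0)\le r_0$ and
\[
 F'(r)-\|s'\|_\infty\ge\tfrac12\lambda(r)\sup_x|h(x,r)|^2
 \qquad\forall\,r\in[r_0,1)\,.
\]
As $u\ge v$ and $\lambda$ is nondecreasing, \eqref{struct} holds. Also
$(v-r_0)_+\in W^{1,p}_0(\OO)$, because $s+r_0\ge0$. Finally $v=u$ on $[\tau,T]$,
so the claim follows from \eqref{key} with $r=1-\delta-\eta$ and any fixed
$r_1\in(r_0,1)$.
\end{proof}

\subsection{Separation of the trajectories}
By {\bf D}, Lemma~\ref{lem:shift} applies to $\lambda(r)=N/(1-r)$ for every
$N\geq1$. With $\eta=\delta$ we have $J=N\ln(1/\delta)+O(1)$. Treating $-u$ in
the same way, we obtain for small $\delta$
\begin{equation}\label{poly}
 \P\{\Lambda_\tau\le\delta\}\le C_N\,\delta^{N-d-3}|\ln\delta|^{1+d/p}\,.
\end{equation}
Since $N$ is arbitrary, the first assertion of Theorem~\ref{thm:sep} follows.

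\subsection{Existence and uniqueness}
Let $u_0$ be separated and $h$ locally Lipschitz. For large $n$, let $\pi_n$ be
the projection of $\R$ onto $[-1+1/n,1-1/n]$. The coefficients $F'\circ\pi_n$ and
$h(x,\pi_n(\cdot))$ are bounded and Lipschitz. By the variational theory of
monotone equations \cite{KR}, applied in $W^{1,p}_0(\OO)\cap H$, the
corresponding problem has a unique solution $u_n$. Uniqueness also holds up to
any stopping time, by It\^o's formula for $\|\cdot\|_H^2$ and Gronwall's lemma.
Set
\[
 T_n:=\inf\{t:\|u_n(t)\|_{L^\infty(\OO)}>1-1/n\}\wedge T\,.
\]
This is a stopping time, since closed balls of $L^\infty(\OO)$ are closed in $H$.
For $m\ge n$ we have $u_m=u_n$ on $[0,T_n]$, and so $T_m\ge T_n$.

Proposition~\ref{prop:key} applies to $\pm u_n$ with $\lambda(z)=(d+4)/(1-z)$,
$r=1-2/n$, $\eta=1/n$, and $r_0,r_1$ independent of $n$. As in \eqref{poly}, it
gives $\P\{T_n<T\}\to0$. Hence almost surely $T_n=T$ for large $n$, and setting
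$u:=u_n$ on $[0,T_n]$ defines a solution.

Any other solution coincides with $u_n$ until its $L^\infty$ norm exceeds
$1-1/n$. It is separated by \eqref{poly}, so it equals $u$. The proof of
Theorem~\ref{thm:sep} is complete.

\section{Probability of separation}\label{sec:prob}

\subsection{Upper bounds}
Theorem~\ref{thm:up} is Proposition~\ref{prop:key} applied to $v=\pm u$, with
$\lambda(z)=2|F'(\pm z)|/a(\pm z)$ and $r=1-\delta-\eta$.

In the rest of this section we prove Theorem~\ref{thm:exact}. All constants, and
all smallness conditions on $\delta$, are independent of $\eps$ and of the
solution. Note that {\bf E} implies {\bf C}. For $z\in(0,2)$ we put
\[
 b(z):=F'(1-z)\,,\qquad\sigma(z):=(z(2-z))^\mu\le1\,.
\]
By {\bf B} we have $b'\le C_F$, so that
\begin{equation}\label{bmon}
 b(z)\le b(y)+2C_F\qquad\text{for }0<y\le z<2\,.
\end{equation}
By {\bf E}, $b$ is regularly varying at $0$. Hence $b(z)=z^{-\beta+o(1)}$ and
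$R(\delta)=\delta^{1-\nu+o(1)}$, and Karamata's theorem \cite[\S1.5]{BGT} gives
\begin{equation}\label{kar}
 \int_\delta^1\frac{2b(z)}{g_*^2\sigma(z)^2}\,\d z\sim R(\delta)\,,\qquad
 R(s\delta)\sim s^{1-\nu}R(\delta)\quad\forall\,s>0\,.
\end{equation}

Fix $\vartheta\in(0,1/2)$, and apply Lemma~\ref{lem:shift} with
\[
 \lambda(r)=(1-\vartheta)\frac{2(F'(r)+C_Fr)}{g_*^2(1-r^2)^{2\mu}}\,,\qquad
 \eta=\vartheta\delta\,.
\]
By \eqref{kar}, $J\sim(1-\vartheta)(1+\vartheta)^{1-\nu}R(\delta)$, and the
prefactor is at most a power of $1/\delta$. Since $\vartheta$ is arbitrary,
\begin{equation}\label{upper}
 \eps\ln\P\{\Lambda^+_\tau\le\delta\}\le-(1+o(1))R(\delta)\,.
\end{equation}

\subsection{A change of measure}
For the lower bound we add a drift that, on a small ball, forces $w:=1-u$ down
along the time-reversed flow $y'=-b(y)$.

Fix again $\vartheta\in(0,1/2)$, and let $\mathbf e:=g(\bar x,1)/g_*$. By
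\eqref{corr} and continuity, there are a ball $B\Subset\OO$ and constants
$c_0>0$, $z_0\in(0,1)$ such that, for $x\in B$,
\begin{equation}\label{dir}
 g(x,1-z)\cdot\mathbf e\ge
 \begin{cases}c_0&\text{if }z\in[0,2]\,,\\
 (1-\vartheta)g_*&\text{if }z\in[0,z_0]\,.\end{cases}
\end{equation}
Let $\kappa:=(\nu-1)/4$ and $\rho\in(1,\nu)$, and fix an integer $N\ge1$ with
$\rho^{-N}(\mu+\beta+2)\le\kappa$. Set
\[
 \eta_j:=\delta^{\rho^{j-N}}\quad(0\le j\le N)\,,\qquad
 K_0:=\delta^{-\kappa}\ge\eta_0^{-(\mu+\beta+2)}\,,
\]
so that $\eta_j=\eta_{j-1}^\rho$ and $\eta_N=\delta$.

Let $t_0:=(\tau+T)/2$, and let $y$ solve $y'=-b(y)$ with $y(t_0)=\eta_0$. For
small $\delta$ the function $y$ is decreasing, and it reaches $\eta_j$ at times
$t_0<t_1<\dots<t_N<T$. Define the deterministic control
\[
 K(t):=K_0+\frac{2+3\vartheta}{(1-\vartheta)g_*}\,
 \frac{b(y(t))}{\sigma(y(t))}\,\mathbf 1_{[t_0,t_N]}(t)\,.
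\]
We have $K_0^2=o(R(\delta))$. The substitution $z=y(t)$ and \eqref{kar} then give
\begin{equation}\label{cost}
 \frac12\int_0^TK^2\le
 \Big(\frac{(2+3\vartheta)^2}{4(1-\vartheta)^2}+o(1)\Big)R(\delta)\,.
\end{equation}
By Girsanov's theorem,
$\widetilde W:=W-\eps^{-1/2}\mathbf e\int_0^\cdot K$ is a sequence of independent
Brownian motions under an equivalent probability $\tP$, and
\begin{equation}\label{dens}
 \frac{\d\P}{\d\tP}=e^{-X-\Sigma^2/2}\,,\qquad
 X:=\frac1{\sqrt\eps}\int_0^TK\,\mathbf e\cdot\d\widetilde W\,,\qquad
 \Sigma^2:=\frac1\eps\int_0^TK^2\,.
\end{equation}
With $D(t,x,z):=K(t)\sigma(z)\,g(x,1-z)\cdot\mathbf e-b(z)$, the equation becomes
\[
 \d w=\big(\Delta_pw-D(t,x,w)\big)\d t
 -\sqrt\eps\,\sigma(w)g(x,1-w)\cdot\d\widetilde W\,.
\]

\subsection{Barriers}
For concentric balls $B'\Subset B''$ of radii $R'<R''$, there is
$\phi\in C^1(\R^d;[0,1])$ such that
\begin{equation}\label{phi}
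 \phi=0\text{ on }B'\,,\quad\phi=1\text{ outside }B''\,,\quad
 \gamma_p(\nabla\phi)\text{ is Lipschitz}\,,\quad|\nabla\phi|^p\le C\phi\,.
\end{equation}
Indeed, take $\phi$ radial, with radial derivative proportional to
$[(s-R')(R''-s)]_+^m$, where $m\ge1$ and $m(p-1)\ge1$.

Fix concentric balls $B_N\Subset\dots\Subset B_0\Subset B_{-1}:=B$. Let $\phi_j$
be as in \eqref{phi} for $B_j\Subset B_{j-1}$, and let
$M:=\max_j\|\Delta_p(2\phi_j)\|_\infty$. We write
\[
 \mathfrak m_j(t,z):=\tE\,|\{x\in B_j:\ w(t,x)>z\}|\,,
\]
and we call a quantity \emph{negligible} if it is $O(\delta^k)$ for every $k$.

\begin{lem}\label{lem:bar}
Fix $j\in\{0,\dots,N\}$. For small $\delta$, let there be given an interval
$[t',t'']\subset[0,T]$, a Lipschitz function $Y:[t',t'']\to[\delta/2,2]$, and
numbers $\overline Y,\varrho>0$. Assume that:
\begin{itemize}
\item[(a)] $\mathfrak m_{j-1}(t',Y(t'))$ and
$\sup_{t\in[t',t'']}\mathfrak m_{j-1}(t,\overline Y)$ are negligible;
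\item[(b)] $D(t,x,z)+Y'(t)-M\ge\sigma(z)^2/\varrho$ for a.e.~$t$, all $x\in B$
and all $z<2$ with $Y(t)<z\le\overline Y$;
\item[(c)] $\varrho\le\delta^c\eta_j$ and $|Y'|\le\delta^{-C}$ for some constants
$c,C>0$.
\end{itemize}
Then $\sup_{t\in[t',t'']}\mathfrak m_j(t,Y(t)+s\eta_j)$ is negligible for every
fixed $s>0$.
\end{lem}

\begin{proof}
The function $\xi:=w-Y-2\phi_j$ is at most $2$, and it is negative outside
$B_{j-1}$. Under $\tP$ it satisfies the equation of Lemma~\ref{lem:ito} with
\[
 \Gamma=\gamma_p(\nabla w)-\gamma_p(2\nabla\phi_j)\,,\qquad
 f=D(t,x,w)+Y'-\Delta_p(2\phi_j)\,.
\]
By monotonicity of $\gamma_p$ we have $\Gamma\cdot\nabla\xi\ge0$. Let $n\ge3$,
and use $G(z)=z_+^n$, modified for $z>2$. The drift integrand in It\^o's formula
is at most
\[
 -n\,\xi_+^{n-1}f+C_n\,\xi_+^{n-2}\sigma(w)^2\,.
\]
On $\{\xi>0,\ w\le\overline Y\}$, condition (b) bounds this by
$\sigma(w)^2\xi^{n-2}(C_n-n\xi/\varrho)\le C_n'\varrho^{n-2}$.
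On $\{\xi>0,\ w>\overline Y\}$ we have $D\ge-b(\delta/2)-2C_F$, by \eqref{dir}
and \eqref{bmon}. There the integrand is at most a power of $1/\delta$, and by
(a) the set has negligible expected measure. The initial term is also negligible
by (a). Hence
\[
 \sup_{t\in[t',t'']}\tE\int_\OO\xi_+(t)^n\le
 C_n'|Q|\varrho^{n-2}+\text{a negligible term}\,.
\]
On $B_j$ we have $\xi=w-Y$. By Markov's inequality, (c) and $\eta_j\ge\delta$, the
quantity in the statement is $O(\delta^{c(n-2)-2})$. Since $n$ is arbitrary, it
is negligible.
\end{proof}

We apply this lemma $N+1$ times. Each step lowers $w$ on a smaller ball. This
weakens the noise relative to the drift, and so improves the precision of the
next step.

\begin{lem}\label{lem:ind}
Let $s_j:=1+j\vartheta/N$. For $j=0,\dots,N$, the quantity
\[
 \sup_{t\in[t_0,t_N]}\mathfrak m_j\big(t,s_j\max\{y(t),\eta_j\}\big)
\]
is negligible.
\end{lem}

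\begin{proof}
{\sc Step 1: $j=0$.}
We use Lemma~\ref{lem:bar} on $[0,t_N]$ with $\overline Y=2$. Let $Y$ decrease
affinely from $2$ to $\eta_0/2$ on $[0,t_0]$ and be constant afterwards. Then (a)
is trivial and $|Y'|\le4/T$. For small $\delta$ we have
\[
 \tfrac12c_0K_0\sigma(z)\ge b(z)+M+4/T\qquad\forall\,z\in[\eta_0/2,2)\,.
\]
Indeed, the right-hand side is negative in a fixed neighbourhood of $2$.
Elsewhere it is at most $\eta_0^{-\beta-1}$ by \eqref{bmon}, while the left-hand
side is at least $cK_0\eta_0^\mu\ge c\eta_0^{-\beta-2}$. By \eqref{dir} and
$\sigma\le1$, condition (b) holds with $\varrho=2/(c_0K_0)\le C\eta_0^2$. This
also gives (c), and we conclude by taking $s=1/2$.

{\sc Step 2: from $j-1$ to $j$.}
For $t\in[t_0,t_{j-1}]$ we have $y(t)\ge\eta_{j-1}$, so the claim is contained in
the induction hypothesis. On $[t_{j-1},t_N]$ we use Lemma~\ref{lem:bar} with
\[
 Y:=s_{j-1}\max\{y,\eta_j\}\,,\qquad
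 \overline Y:=Y(t_{j-1})=s_{j-1}\eta_{j-1}\,.
\]
Condition (a) follows from the induction hypothesis. If
$Y(t)<z\le\overline Y$, then $y(t)\le z\le2\eta_{j-1}\le z_0$, and so
$\sigma(z)\ge\sigma(y(t))$. By \eqref{dir} and \eqref{bmon}, for small $\delta$,
\begin{align*}
 D+Y'-M&\ge(2+3\vartheta)b(y)-\big(b(y)+2C_F\big)-(1+\vartheta)b(y)-M\\
 &=2\vartheta b(y)-2C_F-M\ge\vartheta b(\eta_{j-1})\,.
\end{align*}
Thus (b) holds with
\[
 \varrho:=\frac{(4\eta_{j-1})^{2\mu}}{\vartheta b(\eta_{j-1})}
 =\eta_{j-1}^{\nu+o(1)}\,.
\]
Since $\eta_j=\eta_{j-1}^\rho$ with $\rho<\nu$, and $|Y'|\le2(b(\delta)+2C_F)$,
condition (c) holds too. We conclude by taking $s=\vartheta/N$.
\end{proof}

\subsection{The lower bound}
Let $\mathcal E:=\{\Lambda_\tau^+\le(1+\vartheta)\delta\}$. Outside $\mathcal E$
we have $w(t_N)>(1+\vartheta)\delta$ a.e.~in $\OO$. So, by Lemma~\ref{lem:ind},
for small $\delta$,
\[
 \tP(\mathcal E^c)\le|B_N|^{-1}\,\mathfrak m_N\big(t_N,(1+\vartheta)\delta\big)
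 \le\tfrac14\,.
\]
Also $\tP\{X>2\Sigma\}\le1/4$ by Chebyshev's inequality. Then \eqref{dens} gives
$\P(\mathcal E)\ge\frac12\exp(-2\Sigma-\Sigma^2/2)$. By \eqref{cost} we have
$\eps\Sigma\le\|K\|_{L^2(0,T)}=o(R(\delta))$, and therefore
\[
 \eps\ln\P\{\Lambda^+_\tau\le(1+\vartheta)\delta\}\ge
 -\Big(\frac{(2+3\vartheta)^2}{4(1-\vartheta)^2}+o(1)\Big)R(\delta)\,.
\]
We replace $\delta$ by $\delta/(1+\vartheta)$, use \eqref{kar}, and let
$\vartheta\downarrow0$. Together with \eqref{upper}, this proves
Theorem~\ref{thm:exact}.

\section{Critical degeneracy of the noise}\label{sec:crit}

In this section we prove Theorem~\ref{thm:crit}, by comparing $u$ with a
one-dimensional diffusion through the Lamperti transform. Constants may now
depend on $\eps$. We keep the notation $w$ and $b$, and we set
$\sigma(z):=\sqrt\eps\,(z(2-z))^\mu$ and $\mathsf B:=-W_0$, so that
\[
 \d w=(\Delta_pw+b(w))\,\d t+\sigma(w)\,\d\mathsf B\,.
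\]

\begin{lem}\label{lem:lamp}
In the setting of Theorem~\ref{thm:crit}, let $\mu\le1/2$. There are $c,C>0$ such
that every solution satisfies, for all small $\delta$,
\[
 \P\{\Lambda^+\le\delta\}\ge
 c\exp\Big(-\int_\delta^1\frac{2(b(z)+C)}{\sigma(z)^2}\,\d z\Big)\,.
\]
\end{lem}

\begin{proof}
{\sc Step 1: a family of profiles.}
Take $\delta_0\in(0,1)$ with $|u_0|\le1-\delta_0$. Let
$\Phi(y):=\int_0^y\d z/\sigma(z)$ and $\Psi:=\Phi^{-1}$, so that
$\Psi'=\sigma(\Psi)$. Put $\psi_0:=\Phi(2-\delta_0)$, and fix $z_1>0$ with
\[
 \Psi(z_1)\le\delta_0/2\,,\qquad\Psi(z_1+\psi_0)\le2-\delta_0/2\,.
\]
Let $\phi$ be as in \eqref{phi} for two balls $B'\Subset B''\Subset\OO$, and let
$\chi(t):=\min\{2t/T,1\}$. For $z\in(0,z_1]$ define
\[
 \psi(t,x):=\psi_0\big(1-\chi(t)+\chi(t)\phi(x)\big)\,,\qquad
 U_z:=\Psi(z+\psi)\in[\Psi(z),2-\delta_0/2]\,.
\]
In particular $\sigma(U_z)\ge\sigma(\Psi(z))$. A direct computation gives
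\[
 \Delta_pU_z=\sigma(U_z)^{p-1}
 \big(\Delta_p\psi+(p-1)\sigma'(U_z)|\nabla\psi|^p\big)\,.
\]
By \eqref{phi}, $\Delta_p\psi$ is bounded and
$|\nabla\psi|^p\le C\psi\le C\Phi(U_z)$. On $(0,2-\delta_0/2]$ the function
$|\sigma'|\Phi$ is bounded and $\sigma'$ is bounded below. Hence there is $C_0$,
independent of $z$, such that
\[
 \Delta_pU_z-\sigma(U_z)\big(\partial_t\psi+\tfrac12\sigma'(U_z)\big)\le C_0\,.
\]
Let $\tilde b(y):=b(y)-C_Fy+C_1$, where $C_1\ge C_0+2C_F$ is so large that
$\tilde b>0$ on $(0,1]$. The function $\tilde b$ is nonincreasing. Therefore
$k:=(\tilde b/\sigma)\circ\Psi$ is positive, nonincreasing and $C^1$ on
$(0,z_1]$. Since $\sigma(U_z)k(z)\ge\tilde b(\Psi(z))\ge b(U_z)+C_0$, we obtain
\begin{equation}\label{super}
 \sigma(U_z)\big(k(z)+\partial_t\psi+\tfrac12\sigma'(U_z)\big)
 \ge\Delta_pU_z+b(U_z)\,.
\end{equation}

{\sc Step 2: comparison.}
Suppose that $\Phi(\delta)<z_1/4$. Let $Z$ solve
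\[
 \d Z=k(Z)\,\d t+\d\mathsf B\,,\qquad Z(0)=z_1/2\,,
\]
stopped at the minimum $S$ of $T$ and of its exit time from $(\Phi(\delta),z_1)$.
Put $\bar w(t):=U_{Z(t)}(t)$. By It\^o's formula and \eqref{super}, up to time $S$
this process has noise term $\sigma(\bar w)\,\d\mathsf B$ and drift at least
$\Delta_p\bar w+b(\bar w)$.

We have $\bar w\ge2-\delta_0>1$ at $t=0$ and near $\partial\OO$. Thus
$\xi:=w-\bar w$ satisfies $\xi(0)\le0$ and $\xi_+\in W^{1,p}_0(\OO)$. On
$\{\xi>0\}$ we have $b(w)-b(\bar w)\le C_F\xi$. Moreover
$|\sigma(w)-\sigma(\bar w)|\le C_\delta|\xi|$, because $\sigma$ is bounded and
locally Lipschitz on $(0,2)$ and $\bar w\in[\delta,2-\delta_0/2]$.
Lemma~\ref{lem:ito} and the monotonicity of $\gamma_p$ yield
\[
 \E\|\xi_+(t\wedge S)\|_H^2\le
 (2C_F+C_\delta^2)\int_0^t\E\|\xi_+(s\wedge S)\|_H^2\,\d s\,.
\]
Hence $w\le\bar w$ on $[0,S]$. Since $\psi=0$ on $[T/2,T]\times B'$, we have
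$\Lambda^+\le\delta$ almost surely on the event
\[
 \mathcal E:=\{S\ge T/2,\ Z(S)=\Phi(\delta)\}\,.
\]

{\sc Step 3: probability of $\mathcal E$.}
The process $k(Z)$ is bounded. By Girsanov's theorem,
$\widetilde{\mathsf B}:=\mathsf B+2\int_0^{\cdot\wedge S}k(Z)\,\d t$ is a Brownian
motion under an equivalent probability $\tP$. Up to time $S$ we have
$\d Z=-k(Z)\,\d t+\d\widetilde{\mathsf B}$, and
\[
 \ln\frac{\d\P}{\d\tP}=\int_0^S2k(Z)\,\d Z
 =\int_{z_1/2}^{Z(S)}2k(z)\,\d z-\int_0^Sk'(Z)\,\d t\,.
\]
As $k'\le0$, on $\mathcal E$ this is at least
\[
 -\int_{\Phi(\delta)}^{z_1/2}2k\ \ge\ -\int_\delta^1\frac{2\tilde b}{\sigma^2}\,.
\]

It remains to bound $\tP(\mathcal E)$ from below. With positive probability,
independent of $\delta$, the process $Z$ stays in $(z_1/4,3z_1/4)$ until time
$T/2$. Independently, and again with positive probability,
$\widetilde{\mathsf B}(\cdot)-\widetilde{\mathsf B}(T/2)$ then reaches $-z_1$
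before time $T$ without having reached $z_1/4$. The drift of $Z$ under $\tP$ is
negative, so these two events together imply $\mathcal E$. Hence
$\tP(\mathcal E)\ge c>0$, and the lemma follows.
\end{proof}

We can now prove Theorem~\ref{thm:crit}. For $F_{\log}$ we have
$b(z)=\frac\theta2\ln(1/z)+O(1)$ on $(0,1]$. If $\mu<1/2$, the integral in
Lemma~\ref{lem:lamp} stays bounded as $\delta\downarrow0$, so every solution has
$\P\{\Lambda=0\}>0$. If $\mu\ge1/2$, Theorem~\ref{thm:sep} provides a separated
solution. If $\mu=1/2$, the integral equals
$\frac\theta{4\eps}(\ln\delta)^2+O(|\ln\delta|)$. The matching upper bound is
Theorem~\ref{thm:up} with $a(r)=1-r^2$ and $\eta=\delta$, because then
$I^\pm(2\delta)=\frac\theta4(\ln\delta)^2+O(|\ln\delta|)$.

\section{Convergence of the separation layer}\label{sec:small}

We prove Theorem~\ref{thm:small}. Let $l:=\delta_0-\delta$ and $\eta\in(0,l/2)$.
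Theorem~\ref{thm:up}, with $r_1=1-\delta-\eta$, shows that the upper limit in the
statement is at most $-I(\delta+\eta)$.

Next, let $\kappa:=l/(2T)$ and $v:=u-\kappa t$. On $\{v>r_0\}$ we have
$f=F'(u)+\kappa\ge\kappa$, so \eqref{struct} holds with
$\lambda\equiv2\kappa/A$. If $\Lambda^+\le\delta$, then
$\esssup_Qv\ge r_0+l/2$. We apply Proposition~\ref{prop:key} with
$r=r_1=r_0+l/2-\eta$, and argue in the same way for $-u$. This bounds the upper
limit by
\[
 -\frac{2\kappa}A\Big(\frac l2-\eta\Big)=-\frac{l(l-2\eta)}{2AT}\,.
\]
Letting $\eta\downarrow0$ in the two bounds completes the proof.

\section{Examples and applications}\label{sec:ex}

Suppose first that $|h(x,r)|\le C(1-r^2)^\mu$ with $\mu>1/2$, that $F$ satisfies
{\bf B}, and that $u_0$ is separated. With $a(r)=C^2(1-r^2)^{2\mu}$ we have
$\delta^{2\mu-1}I(2\delta)\to\infty$. Theorem~\ref{thm:up} with $\eta=\delta$
then gives, for \emph{every} $L>0$ and all small $\delta$,
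\[
 \P\{\Lambda\le\delta\}\le\exp\big(-L\,\eps^{-1}\delta^{-(2\mu-1)}\big)\,.
\]
The well-posedness hypotheses of \cite{BOS} allow $\mu=1$. The separation
hypotheses of \cite{BOS} allow $\mu=\varsigma+2$, which gives the exponent
$2\varsigma+3$.

For $F_{\log}$ and $h=(1-r^2)^\mu g(x)$, Theorem~\ref{thm:exact} applies at both
barriers and yields \eqref{model}. Hence the exponent $2\mu-1$ cannot be
increased. This covers the examples $h_k(r)=(k+1)^{-1}(1-r^2)^\mu$ of \cite{BOS},
for which $g_*^2=\pi^2/6$.

Stronger singularities need no degeneracy at all. Let $F$ satisfy {\bf B} with
$|F'(r)|\sim(1-|r|)^{-\beta}$ for some $\beta>1$, and let $h=g(x)\not\equiv0$ be
an additive noise with $g\in C^0(\overline\OO;\ell^2)$. Then {\bf D} and {\bf E}
hold. For separated data there is a unique solution, it is separated, and
\[
 \eps\ln\P\{\Lambda\le\delta\}\sim-\frac{2\,\delta^{1-\beta}}{g_*^2(\beta-1)}\,.
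\]

We close with two limitations of the lower bounds. First, some condition on the
noise away from the barriers is necessary in Theorem~\ref{thm:exact}. Indeed, if
\eqref{r0} holds, $h$ is Lipschitz in $r$ and $h(\cdot,r_0)=0$, then
Lemma~\ref{lem:ito} with $G(z)=(z-r_0)_+^2$ and Gronwall's lemma give $u\le r_0$.
We do not know whether \eqref{corr} can be weakened to $g(\bar x,r)\ne0$ for all
$r$. Secondly, in the critical case $F=F_{\log}$, $\mu=1/2$, we have proved the
matching lower bound only for a single space-independent noise.
Theorems~\ref{thm:sep}, \ref{thm:up} and \ref{thm:small} are subject to neither
restriction.

\end{document}
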